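\documentclass[12pt]{article}
\usepackage{amsmath,slashed}
\newcommand{\GeV}{\,\mbox{GeV}}
\newcommand{\MeV}{\,\mbox{MeV}}
\newcommand{\matel}[3]{\langle #1|#2|#3\rangle}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\centerline{\large\bf The Simplicity of Two $1/m_b$ Corrections:
$V(cb)$ and $\Delta\Gamma(B_s)$}
\vskip 1cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}
Photon exchange invalidates the local operator product expansion for the
semileptonic $B$ decay moments from which $V(cb)$ is extracted. I show that the
entire correction of order $\alpha\Lambda/m_b$ is a rigid shift of the charged
lepton energy. This holds for any inclusive observable built from the lepton
momenta and to all orders in $\alpha_S$. Meson masses fix the difference
between the shifts in $B^-$ and $\bar B^0$ decays at $3.3\pm0.7$ MeV. I then
turn to $\Delta\Gamma(B_s)$. The dimension-seven matrix element that dominates
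its theoretical error is shown to equal a spin average over $B_s$ and $B_s^*$
of a dimension-six operator, up to a perturbative term that I calculate at one
loop.

\section{CKM Precision Two Decades Later}

Bigi's survey of CKM theory \cite{BIGI} argued that New Physics is likely to
appear as small deviations, so that predictions need small and well-founded
errors. Its main example was $|V(cb)|$, then extracted from $B\to l\nu X_c$ to
2\% by fitting heavy quark parameters to moments. It identified
$\Delta\Gamma(B_s)$ as a quantity under weaker control. A recent global fit
gives $|V(cb)|=(42.32\pm0.30)\cdot10^{-3}$ \cite{FIT}, and the leading term in
$\Delta\Gamma(B_s)$ is known at NNLO \cite{NNLO}. In both cases a term of first
order in $\Lambda/m_b$ remains open, where $\Lambda$ is a hadronic scale.

{\bf $V(cb)$:} In QCD the operator product expansion (OPE) excludes such a term
\cite{OPE}. A photon, however, can connect the measured lepton to the hadrons.
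The study of QED effects in Ref.~\cite{QED} contains the partonic
${\cal O}(\alpha)$ terms and the logarithmically enhanced power corrections. It
points out that the OPE fails for the moments and that corrections of order
$\alpha\Lambda/m_b$ must be expected. It does not calculate them.

The closest earlier result is Voloshin's \cite{VOLOSHIN}. In the small velocity
(SV) limit of $B\to l\nu D$ he found the difference between the charged and
neutral spectra caused by the Coulomb field of the spectator. He showed that it
compensates the isospin mass splittings in the total rate. Coulomb shifts are
also familiar from neutrino scattering on nuclei \cite{ENGEL} and from bound
muon decay \cite{MUON}. In all these cases the source of the field is static
and survives the process. In real $B$ decays the final state recoils
relativistically, radiates and hadronizes. The task is to find out whether this
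produces further terms of the same order.

{\bf $\Delta\Gamma(B_s)$:} Here first-order terms exist already in QCD
\cite{BBD,LN}. The important one is the matrix element of the dimension-seven
operator $R_2$. On the lattice $R_2$ mixes with dimension-six operators through
power divergences. The result of Ref.~\cite{HPQCD},
$\av{R_2}=-(0.18\pm0.07)f_{B_s}^2M_{B_s}^2$, is the largest source of error in
the prediction. The corresponding mixing in the continuum is treated in
Ref.~\cite{MIXING}.

This paper obtains two results.
{\bf (1)} The complete ${\cal O}(\alpha\Lambda/m_b)$ correction to inclusive
semileptonic decays is described by one number per meson. The recoiling hadrons
contribute nothing to it.
{\bf (2)} $\av{R_2}$ can be obtained from dimension-six operators, which have no
power divergences.
The derivations use power counting in momentum regions and heavy quark
effective theory, the same tools on which the OPE predictions rest.

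\section{$V(cb)$ and the Charge of the Spectator}

\subsection{The Result}

Work in the $B$ rest frame, with $v=(1,\vec 0)$. Write the charged lepton
momentum as $p=En$ with $n=(1,\hat n)$. Let
\begin{equation}
\Gamma[w]=\int d\Gamma\; w(p,p_\nu)
\end{equation}
be the rate weighted by a rotationally invariant function $w$ and summed over
hadrons and photons. This covers the partial rates and all moments of $E$,
$q^2=(p+p_\nu)^2$ and $M_X^2=(M_Bv-q)^2$. Cuts are allowed if they are mild
enough for the OPE to hold in QCD. In estimates $m_b$ stands for any of the hard
scales. The lepton is an electron or a muon.

Let $\Gamma_{\rm OPE}[w]$ be the usual prediction, including the partonic QED
corrections. Then to first order in $\alpha$ and to all orders in $\alpha_S$
\begin{equation}
\boxed{\;\Gamma[w]=\Gamma_{\rm OPE}\big[w(p+\Delta\,n,\;p_\nu)\big]\;,\qquad
\Delta=Q_l\,\alpha\int d^3r\,\frac{\rho(r)}{r}\;}
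\label{MAIN}
\end{equation}
Here $Q_l=-1$, and $e\rho(r)$ is the charge density of the light cloud around a
static $b$ quark. Up to logarithms, the neglected terms are of relative order
$\alpha\Lambda^2/m_b^2$ and $\alpha\Lambda m_l^2/m_b^3$.

\subsection{The Derivation}

{\bf A: Which photons matter.}
Terms with both ends of the photon on the lepton multiply the ordinary hadronic
tensor. Terms with both ends on quarks are part of that tensor. Both classes
have a local OPE. Only a photon exchanged between the lepton and the quarks
needs study. It can be hard, collinear with the lepton, or soft.

\emph{Hard photons} change the Wilson coefficients of local operators. Let $h$
be the static $b$ field, and let the covariant derivative include the photon.
Then $\bar h\,iv\cdot D\,h$ vanishes by the equation of motion, while
$\av{\bar hD^ih}$ and $\av{\bar h\sigma^iD^jh}$ vanish by rotational invariance
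and parity. Hence no local operator gives a term linear in $\Lambda$. Note that
the Coulomb energy of the $b$ quark in the cloud belongs to $M_B-m_b$, not to
$m_b$.

\emph{Collinear photons} see only the total hadronic charge at leading power.
They yield the lepton fragmentation function with its logarithms of $m_l$. To
resolve hadronic structure they must couple to partons moving along $n$. Since
the lepton has no colour, such partons must come from a power-suppressed weak
vertex. I count powers of $\lambda=(\Lambda/m_b)^{1/2}$ as in
Refs.~\cite{SCET}.
\begin{itemize}
\item A single transverse gluon costs $\lambda$. Converting it into a photon
takes two soft quark fields or one soft gluon field strength, which costs
$\lambda^2$. The coupling of a transverse photon to the lepton is odd in
$k_\perp$, so the azimuthal integral needs one more transverse momentum. This
costs another $\lambda$.
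\item A pair of partons of virtuality $m_b\Lambda$ costs $\lambda^2$. Its loop
is scaleless without soft fields, which cost another $\lambda^2$. A pair of
virtuality $\Lambda^2$ costs $\Lambda^2/m_b^2$ directly.
\item A single collinear quark requires a soft quark field at the weak vertex
and is suppressed more strongly.
\end{itemize}
All these terms are at most of order $\lambda^4=\Lambda^2/m_b^2$. A linear term
can therefore come only from \emph{soft photons}, with $k\sim\Lambda$ or less.

{\bf B: The lepton in a soft field.}
The charged lepton enters $\Gamma[w]$ through the kernel
\begin{equation}
G(x,y)=\int\frac{d^3p}{(2\pi)^32E}\,w(p,p_\nu)\sum_{\rm spins}
\psi_p(x)\bar\psi_p(y)\;.
\end{equation}
Here $x$ and $y$ are the two weak vertices, and $\psi_p$ is the solution of the
Dirac equation that becomes a plane wave in the far future. Without a field,
$G$ is the Fourier transform of $\slashed p\,f(p)$, where
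$f=w\,\theta(p^0)\delta(p^2)$.

Take one Fourier mode $A_\mu(z)=a_\mu e^{-ikz}$ and put $p_\pm=p\pm k/2$. Adding
the first-order changes of $\psi_p$ and $\bar\psi_p$ gives
\begin{equation}
\delta G=eQ_l\,e^{-ik(x+y)/2}\int\frac{d^4p}{(2\pi)^3}\,e^{-ip(x-y)}\,
\slashed p_+\slashed a\,\slashed p_-\,
\frac{f(p_-)-f(p_+)}{2p\cdot k-i0}\;.
\end{equation}
Now expand in $k$, with $\partial=\partial/\partial p$. Use
\begin{equation}
f(p_-)-f(p_+)\simeq-(k\cdot\partial w)\,\delta(p^2)-2(p\cdot k)\,w\,\delta'(p^2)
\end{equation}
together with $\slashed p\slashed a\slashed p=2(p\cdot a)\slashed p-p^2\slashed a$
and $p^2\delta'(p^2)=-\delta(p^2)$. The factor multiplying $e^{-ip(x-y)}$
becomes
\begin{equation}
-a\cdot\partial\,(\slashed p f)+\slashed p\,\delta(p^2)
\left[a^\mu-\frac{k^\mu\,p\cdot a}{p\cdot k-i0}\right]\partial_\mu w\;.
\label{SPLIT}
\end{equation}
Further terms carry an extra power of $k/E$.

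After integration by parts, the first term of Eq.~(\ref{SPLIT}) multiplies the
free kernel by $-ieQ_lA\cdot(x-y)$. This is the gauge link that makes the
product of the two charged quark currents gauge invariant. It belongs to the
local OPE, which has no linear term.

The second term replaces $w(p)$ by $w(p+K)$, where
\begin{equation}
K^\mu=eQ_l\int_0^\infty dt\;F^{\mu\nu}(tn)\,n_\nu\;,\qquad n\cdot K=0\;.
\label{KICK}
\end{equation}
To see this, insert $F^{\mu\nu}=-i(k^\mu a^\nu-k^\nu a^\mu)e^{-ikz}$ and do the
$t$ integral. The operator $K$ is the impulse of the Lorentz force on the
outgoing lepton. Its QCD analogue is known from single spin asymmetries
\cite{BURKARDT}.

{\bf C: The final state drops out.}
The field in Eq.~(\ref{KICK}) acts after the decay. Summing over all hadrons and
photons therefore leaves
\begin{equation}
\bar F(z)=\matel{B}{J^\dagger(x)\,F(z)\,J(0)}{B}\;,
\end{equation}
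where $J$ is the weak quark current. On the soft scale $x\simeq0$. Because $K$
is linear in the field, only this mean field is needed, and it obeys Maxwell's
equations.

If $z$ is spacelike to the decay point, $F(z)$ commutes with the currents. Their
product can then be expanded as usual,
\begin{equation}
J^\dagger J\;\to\;C\,\bar hh+C^i\,\bar h\sigma^ih+\dots\;,
\label{JJ}
\end{equation}
and $\bar F$ is the static field of the \emph{undecayed} meson. In general
$\bar F$ is this static field plus a remainder $\delta F$. The remainder is the
retarded field of the change in the electromagnetic current caused by the decay.
It contains all effects of recoil and hadronization.

To evaluate its contribution, restore the lepton velocity $\beta<1$, so that the
trajectory is $z=t(1,\beta\hat n)$. A source at $y$ acts on the lepton at time
$t$ only if
\begin{equation}
t-y^0=|\beta t\hat n-\vec y|\ge\beta t-\hat n\cdot\vec y\;,
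\qquad\mbox{hence}\qquad n\cdot y\le u\equiv(1-\beta)t\;.
\end{equation}
Sources collinear with the lepton were treated in step A. For all others this
inequality confines $y$ to within ${\cal O}(u)$ of the decay point.

Since $u\ll t$, the lepton is in the far zone of these sources. Their radiation
field falls as $1/t$, but its electric and magnetic forces on the comoving
lepton cancel up to a factor $1-\beta=u/t$. The other fields fall at least as
$1/t^2$. The force thus has the form $\alpha\,g(\Lambda u)/t^2$ with a
dimensionless function $g$, and the impulse is
\begin{equation}
\alpha\,(1-\beta)\int\frac{du}{u^2}\,g(\Lambda u)\;.
\end{equation}
The term $g(0)$ describes point-like partons and gives a scaleless integral. The
rest is of order $\alpha\Lambda(1-\beta)\sim\alpha\Lambda m_l^2/E^2$, up to
logarithms. So $\delta F$ can be neglected: the lepton has left before news of
hadronization reaches it.

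{\bf D: Only one constant survives.}
By rotational invariance $\av{\bar hh\,K^\mu}$ is a combination of $n^\mu$ and
$v^\mu$. The condition $n\cdot K=0$ removes $v^\mu$. Hence
\begin{equation}
\frac{\matel{B}{\bar hh\,K^\mu}{B}}{2M_B}=\Delta\,n^\mu\;,\qquad
\Delta=eQ_l\int_0^\infty dr\,{\cal E}_r(r)\;,
\end{equation}
where ${\cal E}_r$ is the radial electric field of the meson. The field of the
$b$ quark itself gives a scaleless integral. The field of the cloud gives the
value of $\Delta$ in Eq.~(\ref{MAIN}).

The spin operator in Eq.~(\ref{JJ}) must also be considered, since the $b$ spin
is correlated with the magnetic field of the cloud. Parity allows only
\begin{equation}
\av{\bar h\sigma^ih\,K^j}\propto\epsilon^{ijk}\hat n^k\;,\qquad
\av{\bar h\sigma^ih\,K^0}=0\;.
\end{equation}
After contraction with the lepton tensor, $\vec C$ lies in the plane of $\vec p$
and $\vec p_\nu$. A component along $\vec p\times\vec p_\nu$ is forbidden for an
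inclusive hadronic tensor by time reversal, to all orders in $\alpha_S$
\cite{CHRIST}. The vectors $\partial w/\partial\vec p$ and $\hat n$ lie in the
same plane. Their triple product with $\vec C$ vanishes, so the spin term drops
out.

Finally, the same coefficient $C$ multiplies $w$ and $K\cdot\partial w$. No new
short-distance coefficient appears at any order in $\alpha_S$. This establishes
Eq.~(\ref{MAIN}).

\subsection{A Cross Check in the SV Limit}

For $m_b-m_c\ll m_c$ the cloud is left undisturbed. Its Coulomb potential
$U(r)$, with $U(0)=\Delta$, can then be treated without expanding in
$\Lambda/E$. The endpoint moves to $m_b-m_c+\Delta$, and the spectrum is
multiplied by the change $F(E)$ in the lepton density of states at the origin.
The free Green function is
$G_0(\vec r)=-(E+\vec\alpha\cdot\vec p\,)\,e^{iEr}/4\pi r$. Inserting it in
${\rm Im\,tr}\int d^3r\,G_0(-\vec r)\,U(r)\,G_0(\vec r)$ gives
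\begin{equation}
\frac{d\Gamma}{dE}\propto E^2(m_b-m_c+\Delta-E)^2F(E)\;,\qquad
F=1-4\int_0^\infty dr\,U(r)\,j_1(2Er)\;.
\end{equation}
For $E\gg\Lambda$ one has $F\to1-2\Delta/E$, so that $E^2F\to(E-\Delta)^2$. This
is the shift of Eq.~(\ref{MAIN}). It leaves the total rate unchanged, in
agreement with Ref.~\cite{VOLOSHIN}.

For the example $\rho\propto e^{-ar}$ the integral is elementary:
\begin{equation}
F=1-\frac{4\Delta}{a}\arctan\frac{a}{2E}\;.
\end{equation}
At $E\ll a$ this is the point-like factor $1-\pi\alpha Q_lQ_{\rm cloud}$. At
$a=0.9\GeV$ and $E=1.4\GeV$, $F-1$ differs from its asymptotic form by only 3\%.

\subsection{The Size of the Shift}

A static quark of charge $Q$ has Coulomb energy $(Q/Q_l)\Delta$ in the cloud.
The other contributions of the cloud to the meson mass do not depend on the
heavy flavour in the static limit. Let $\bar M$ denote spin averaged masses.
Since $Q_b-Q_c=Q_l$,
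\begin{equation}
\kappa\equiv\Delta(B^-)-\Delta(\bar B^0)
=[\bar M(D^+)-\bar M(D^0)]-[\bar M(B^0)-\bar M(B^-)]\;,
\end{equation}
up to $1/m_c$ corrections. This use of isospin splittings is standard
\cite{MASSES}.

The pseudoscalar splittings are $4.822\MeV$ and $0.31\MeV$. The corresponding
differences of hyperfine splittings are $-1.411\MeV$ and $0.194\MeV$
\cite{DATA}. The two brackets are therefore $3.76\MeV$ and $0.46\MeV$, and
\begin{equation}
\kappa=3.3\pm0.7\MeV\;.
\end{equation}
The experimental error is $0.1\MeV$. The quoted error is my estimate of 20\% for
the $1/m_c$ terms.

The electromagnetic current of the light quarks is an $SU(3)$ octet. In the
$SU(3)$ limit a meson $b\bar q$ therefore has $\Delta=Q_q\kappa$:
\begin{equation}
\Delta(B^-)\simeq+2.2\MeV\;,\qquad\Delta(\bar B^0)\simeq-1.1\MeV\;.
\label{VALUES}
\end{equation}
Sea quarks add a common constant, suppressed by $SU(3)$ breaking and by $1/N_c$.
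It cancels in $\kappa$, and I neglect it in Eq.~(\ref{VALUES}).

\subsection{Consequences}

\begin{itemize}
\item The total width has no linear term. Neither has any observable that
depends only on the neutrino momentum.
\item Lepton energy moments need no new calculation. In partial rates and
central moments one replaces $E_{\rm cut}$ by $E_{\rm cut}-\Delta$. For the mean,
\begin{equation}
\av{E}(E_{\rm cut})=\av{E}_{\rm OPE}(E_{\rm cut}-\Delta)+\Delta\;.
\end{equation}
Without a cut the mean in $B^-$ decays exceeds that in $\bar B^0$ decays by
$\kappa$. This can be tested with tagged samples.
\item The other variables change event by event as
\begin{equation}
\delta q^2=\Delta\,q^2/E\;,\qquad\delta M_X^2=-\Delta\,(2M_B-q^2/E)\;.
\end{equation}
\end{itemize}

For numbers I use the tree level distribution
\begin{equation}
d\Gamma\propto12\,y^2\tau\,(1-z-y\tau)\,dy\,d\tau\;,\qquad \tau(1-y)>z\;,
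\end{equation}
with $y=2E/m_b$, $\tau=1-q^2/(2m_bE)$ and $z=m_c^2/m_b^2$. The shift changes $y$
at fixed $\tau$. For $m_b=4.6\GeV$ and $m_c=1.15\GeV$ one finds
$\av{y}=0.614$ and $\av{\tau}=0.642$, which leads to the following changes.

\begin{center}
\begin{tabular}{lcccc}
\hline
 & coefficient of $\Delta$ & $B^-$ & $\bar B^0$ & average\\
\hline
$\av{E}$ [MeV] & $1$ & $2.2$ & $-1.1$ & $0.55$\\
$\av{q^2}$ [$10^{-3}\GeV^2$] & $3.29\GeV$ & $7.2$ & $-3.6$ & $1.8$\\
$\av{M_X^2}$ [$10^{-3}\GeV^2$] & $-7.27\GeV$ & $-16$ & $8.0$ & $-4.0$\\
$\Gamma(E>1.0\GeV)$ [\%] & $0.61/\mbox{GeV}$ & $0.13$ & $-0.07$ & $0.03$\\
$\Gamma(E>1.5\GeV)$ [\%] & $1.75/\mbox{GeV}$ & $0.38$ & $-0.19$ & $0.10$\\
\hline
\end{tabular}
\end{center}

To illustrate the effect on $V(cb)$, hold $m_c$ fixed, determine $m_b$ from
$\av{E}$, and use the total width. With
$\partial\ln\Gamma/\partial\ln m_b=5.89$ and
$\partial\ln\av{E}/\partial\ln m_b=1.23$, correcting for the shift gives
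\begin{equation}
\frac{\delta|V(cb)|}{|V(cb)|}=\frac{5.89}{2\cdot1.23}\,\frac{\Delta}{\av{E}}
=\left\{\begin{array}{ll}+0.37\% & B^-\\ -0.19\% & \bar B^0\end{array}\right.
\end{equation}
The difference is close to the 0.7\% error of Ref.~\cite{FIT}, and separate
analyses of charged and neutral mesons must include it. For an equal mixture the
change is only about $+0.1\%$. Corrections of order $\alpha\Lambda/m_b$ thus
cannot explain the tension with exclusive determinations.

\section{$\Delta\Gamma(B_s)$ from Dimension-Six Operators}

\subsection{The Result}

I use the operators of Ref.~\cite{LN}. Put $S=\bar s(1+\gamma_5)$ and
$S'=\bar s(1-\gamma_5)$, and let each bracket be a colour singlet:
\begin{align}
Q&=(S\gamma^\mu b)(S\gamma_\mu b)\;, & Q_S&=(Sb)(Sb)\;,\nonumber\\
R_1&=\frac{m_s}{m_b}(Sb)(S'b)\;, &
R_2&=\frac{1}{m_b^2}(D_\rho S\,\gamma^\mu D^\rho b)(S\gamma_\mu b)\;.
\end{align}
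Through order $1/m_b$, the only operators with derivatives in
$\Delta\Gamma(B_s)$ are $R_2$, its colour partner $\tilde R_2=-R_2$, and a pair
$R_3,\tilde R_3$. The coefficients of this last pair are proportional to
$m_c^4/m_b^4$. With the inputs of Ref.~\cite{HPQCD} they contribute about 2\% as
much as $R_2$ and $\tilde R_2$.

Define the dimension-six operator
\begin{equation}
X=T+Q_S-2R_1\;,\qquad T=(S\slashed v b)(S\slashed v b)\;,
\end{equation}
and, for mesons $H$ at rest, the ratio
$r(H)=\matel{H}{X}{\bar H}/\matel{H}{Q}{\bar H}$. Then
\begin{equation}
\boxed{\;\frac{\av{R_2}}{\av{Q}}=\frac{r(B_s)+3\,r(B_s^*)}{2}
+\frac{3\alpha_S}{4\pi}\left(\ln\frac{\mu^2}{m_b^2}+2\right)\;}
\label{R2}
\end{equation}
up to terms of order $\alpha_S^2$, $\alpha_S\Lambda/m_b$ and $\Lambda^2/m_b^2$.
The constant 2 refers to the renormalization scheme specified below.

That a combination of dimension-six operators can be power suppressed is known
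from the operator $R_0$ of Ref.~\cite{BBD}. To isolate $R_2$ in this way one
needs the new operator $T$ and the vector meson.

\subsection{The Derivation}

{\bf A: Expansion of the operators.}
To first order in $1/m_b$,
\begin{equation}
b=\sum_\pm e^{\mp im_bt}\Big(1+\frac{i\slashed D}{2m_b}\Big)h_\pm\;,\qquad
\slashed v h_\pm=\pm h_\pm\;.
\end{equation}
Mixing requires one $h_+$ and one $h_-$. In the Dirac representation write
$h_+=(\varphi,0)^T$, $h_-=(0,\chi)^T$, $S=(\xi,\xi)$ and $S'=(\zeta,-\zeta)$,
where $\xi$ and $\zeta$ are row spinors. The leading terms of $T$ and $Q_S$
cancel, leaving
\begin{equation}
T+Q_S=\frac{2}{m_b}\Big[-(\xi\,i\sigma^iD_i\varphi)(\xi\chi)
+(\xi\varphi)(\xi\,i\sigma^iD_i\chi)\Big]\;.
\label{TQS}
\end{equation}
The strange quark equation of motion, $iD_\mu S\gamma^\mu=-m_sS'$, reads
\begin{equation}
iD_i\xi\,\sigma^i=iD_0\xi+m_s\zeta\;.
\label{EOM}
\end{equation}

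For row spinors $a$ and $c$, let $\{a,c\}$ be the part of $(a\varphi)(c\chi)$ in
which the two heavy spins form a singlet. The total spin annihilates the
singlet, so
\begin{equation}
\{a\sigma^i,c\}=-\{a,c\sigma^i\}\;.
\label{SINGLET}
\end{equation}
The product of two vector currents is a pure singlet:
\begin{equation}
\big((a,a)\gamma^\mu h_+\big)\big((c,c)\gamma_\mu h_-\big)
=-(a\varphi)(c\chi)+(a\sigma^i\varphi)(c\sigma^i\chi)=-4\{a,c\}\;.
\end{equation}
Using $D^\rho b\to\mp im_bv^\rho h_\pm$ in $R_2$, one obtains
\begin{equation}
Q=-8\{\xi,\xi\}\;,\qquad
R_2=\frac{4}{m_b}\Big[\{iD_0\xi,\xi\}-\{\xi,iD_0\xi\}\Big]\;.
\end{equation}
The singlet part of $R_1$ is $(m_s/m_b)[\{\zeta,\xi\}-\{\xi,\zeta\}]$.

Now take the singlet part of Eq.~(\ref{TQS}). By Eq.~(\ref{SINGLET}) its two
terms combine into $-(2/m_b)\{\xi\sigma^i,\xi\}$, with $iD_i$ acting on the
product $\varphi\chi$. There is no momentum transfer, so this derivative can be
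moved onto the light fields. Applying Eq.~(\ref{SINGLET}) once more and then
Eq.~(\ref{EOM}) gives
\begin{equation}
(T+Q_S)_{\rm singlet}
=\frac{2}{m_b}\Big[\{iD_i\xi\,\sigma^i,\xi\}-\{\xi,iD_i\xi\,\sigma^i\}\Big]
=\tfrac12R_2+2(R_1)_{\rm singlet}\;.
\end{equation}
Thus at tree level
\begin{equation}
X_{\rm singlet}=\tfrac12R_2\;.
\label{TREE}
\end{equation}

{\bf B: The spin average.}
The operator $X$ is already of order $1/m_b$, so static states suffice. Its
singlet part has the same matrix element in $B_s$ and $B_s^*$. Its triplet part
is the heavy spin contracted with a vector operator on the $j=1/2$ cloud. The
matrix element of that part is proportional to $\av{\vec S_b\cdot\vec j}$, which
is $-3/4$ in $B_s$ and $+1/4$ in $B_s^*$. It cancels in the average with weights
$1:3$.

Dividing by the pure singlet $Q$ removes all phase and normalization
conventions. Hence
\begin{equation}
\tfrac14\big[r(B_s)+3r(B_s^*)\big]=\av{X_{\rm singlet}}/\av{Q}\;.
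\end{equation}
With Eq.~(\ref{TREE}) this gives the first term of Eq.~(\ref{R2}).

{\bf C: The one-loop term.}
Hard gluons give $X$ a piece that is not power suppressed. To find it, put the
heavy quarks on shell at rest and the light quarks at zero momentum. I use
Feynman gauge and $d=4-2\epsilon$. Each ultraviolet pole is subtracted in the
$\overline{\rm MS}$ manner \emph{together with its $d$-dimensional Dirac
structure}. This defines the scheme.

With $P_\pm=(1\pm\slashed v)/2$, the Dirac structure of $T+Q_S$ is
\begin{equation}
1\otimes1+\slashed v\otimes\slashed v=2(P_+\otimes P_++P_-\otimes P_-)\;.
\end{equation}
It annihilates $h_+\otimes h_-$ in any dimension. A diagram contributes only if
exactly one heavy line changes between upper and lower components. This removes
the self-energies, the exchange between the light quarks, and all infrared
divergent terms. It also removes the exchange between the heavy quarks, whose
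relevant part is odd in the spatial loop momentum.

There remains a gluon between a heavy and a light line. For $h_+$ the effective
vertex is $2P_-$. Up to the colour factor the diagram is
\begin{equation}
-ig^2\int\frac{d^dk}{(2\pi)^d}\,
\frac{\gamma^\alpha\slashed k\otimes2P_-\slashed k\gamma_\alpha h_+}
{k^4\,(k^2+2m_bv\cdot k)}\;,
\label{LOOP}
\end{equation}
where the first factor stands directly to the right of the field $S$ concerned.
With $L=\ln(\mu^2/m_b^2)$,
\begin{equation}
\int\frac{d^dk}{(2\pi)^d}\frac{k^\rho k^\sigma}{k^4(k^2+2m_bv\cdot k)}
=\frac{i}{16\pi^2}\Big[\frac{g^{\rho\sigma}}{4}\Big(\frac1\epsilon+L+3\Big)
-\frac{v^\rho v^\sigma}{2}\Big]\;.
\end{equation}
Let $\gamma_\perp^\rho=\gamma^\rho-\slashed v v^\rho$. Then
$P_-\gamma_\rho\gamma_\alpha h_+=(\gamma_{\perp\rho}v_\alpha
-v_\rho\gamma_{\perp\alpha})h_+$, and Eq.~(\ref{LOOP}) becomes
\begin{equation}
\frac{\alpha_S}{4\pi}\Big(\frac1\epsilon+L+2\Big)\,
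\slashed v\gamma_\perp^\rho\otimes\gamma_{\perp\rho}h_+\;.
\label{LOOP2}
\end{equation}

If $S$ is in the same bracket as $h_+$, the Dirac factor is 3 and the colour
factor is $4/3$. If $S$ is in the other bracket, the Dirac structure is
$(\xi\sigma^i\varphi)(\xi\sigma^i\chi)$, which gives $-3$ on the singlet. The
colour factor is then $T^a\otimes T^a=1/3$, because Fermi statistics makes
$\{\xi,\xi\}$ symmetric in colour. The sum of the two cases is $4-1=3$.

The line $h_-$ contributes equally, by $v\to-v$. Another factor 2 comes from the
two ways of assigning $h_\pm$ to the brackets. Therefore
\begin{equation}
X_{\rm singlet}=\tfrac12R_2+12\,\frac{\alpha_S}{4\pi}(L+2)\{\xi,\xi\}
=\tfrac12R_2-\frac32\,\frac{\alpha_S}{4\pi}(L+2)\,Q\;.
\end{equation}
The one-loop triplet term cancels in the spin average. This completes the
derivation of Eq.~(\ref{R2}).

\subsection{Cross Checks and Use}

{\bf (i)} Apply Eq.~(\ref{LOOP2}) to a single current and contract the Dirac
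matrices before subtracting. This gives $(d-1)(1/\epsilon+L+2)\to3L+4$. It is
the one-loop ratio of the pole mass to the $\overline{\rm MS}$ mass, in units of
$\frac43\frac{\alpha_S}{4\pi}$, as the Ward identity for that current requires.

{\bf (ii)} Vacuum saturation provides an independent test of the tree level
relation. Put $\bar\Lambda=M_{B_s}-m_b$ and $\delta=2(\bar\Lambda-m_s)/m_b$. For
$B_s^*$ the ratio of tensor to vector decay constants is $1-\delta/6$. In units
where $\av{Q}=8/3$ one finds:
\begin{center}
\begin{tabular}{cccc}
\hline
 & $T$ & $Q_S$ & $R_1$\\
\hline
$B_s$ & $5/3$ & $-\frac53(1+\delta)$ & $\frac73\,m_s/m_b$\\
$B_s^*$ & $1/3$ & $-\frac13(1-\delta/3)$ & $-\frac13\,m_s/m_b$\\
\hline
\end{tabular}
\end{center}
In Eq.~(\ref{R2}) the strange quark mass cancels and
$\av{R_2}=-\frac43\bar\Lambda/m_b$. This is the known value
$-\frac23(M_{B_s}^2/m_b^2-1)$ \cite{BBD,LN} to first order.

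{\bf (iii)} There are no $\Delta B=2$ operators of dimension below six. With
relativistic $b$ quarks the ratios $r(H)$ therefore need only logarithmic
renormalization and have a continuum limit. The $B_s^*$ is stable in QCD. If
each ratio to $\av{Q}$ is computed to 1\%, the entries above imply a hadronic
error of about $0.005$ in $\av{R_2}/\av{Q}$. The present error is about $0.03$.

The perturbative term in Eq.~(\ref{R2}) is about $0.1$ at $\mu=m_b$, comparable
to $\av{R_2}/\av{Q}$ itself. Its two-loop correction will be needed to exploit
such precision. That is a continuum matching calculation of the same type as for
$R_0$.

\section{Outlook}

The corrections of order $\alpha\Lambda/m_b$ to inclusive semileptonic moments
are now known, and they can be added to existing fits by shifting one variable.
The dominant $1/m_b$ term in $\Delta\Gamma(B_s)$ no longer requires a matrix
element of a dimension-seven operator.

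Neither result is yet a new numerical determination. Three steps remain:
(i) a global fit for $|V(cb)|$ that includes Eq.~(\ref{MAIN}), preferably with
charged and neutral mesons separated;
(ii) a lattice calculation of $\Delta$, which would remove the $1/m_c$ and sea
quark uncertainties;
(iii) a lattice calculation of $r(B_s)$ and $r(B_s^*)$, together with the
two-loop term in Eq.~(\ref{R2}).

\end{document}
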